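\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\ma{{\mathfrak a}}
\def\mX{{\mathfrak X}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cC{{\cal C}}
\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\cN{{\cal N}}
\def\cP{{\cal P}}
\def\sgn{{\rm sgn}}
\def\1{{\bf 1}}

\begin{document}

\noindent
{\bf\Large Sharp Total Variation Estimates for\\[1mm]
Non-Colliding Generalized Meanders}

\vskip 0.7cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
Katori and Tanemura showed that the system of $N$ non-colliding squared
generalized meanders of duration $T=N$, observed near the origin and
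before the final time, converges in finite dimensional distributions
to a Pfaffian process. We prove that the convergence holds in total
variation on path space, the final time included, and we determine its
exact order. For all $\nu>-1$ and $\kappa<2(\nu+1)$, the distance
between the finite and the infinite system, observed in $[0,L]$ during
a fixed time interval, is bounded above and below by constant multiples of
$$
\min\Big\{1,\ \frac{|T-N-\nu+\kappa/2|}{N}\,L^{1/2}+\frac{L^{3/2}}{N^2}\Big\},
$$
uniformly in large $L$ and $N$ and in $T\in[N/2,2N]$. Thus the best rate in
a fixed window is $N^{-2}$, and the lowest $K$ paths converge jointly in
total variation if and only if $K=o(N^{2/3})$. At the final time the
theorem gives the same two-sided estimate for the hard edge of the
Laguerre orthogonal ensemble with any real exponent greater than $-1$.

\vskip 0.3cm
\noindent{\it Key words or phrases:}
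non-colliding generalized meanders, Pfaffian processes, hard edge,
total variation distance, Laguerre orthogonal ensemble

\section{Introduction}

Since Dyson \cite{Dys62}, eigenvalues of random matrices (RM) have been
studied as positions of diffusing particles which never collide. For the
Laguerre unitary ensemble the particles are squared Bessel processes
\cite{KO01}. If these are replaced by the squares of Yor's generalized
meanders \cite{Yor92}, which live on a finite interval $[0,T]$ and carry
two parameters $(\nu,\kappa)$, the statistics change from the unitary
to the orthogonal type as time approaches $T$ \cite{KT04}.
Special cases of this transition were computed by Forrester, Nagao
and Honner \cite{FNH99} and by Nagao \cite{N03}. For general parameters,
Katori and Tanemura \cite[Theorem 2.1]{KT07} took the limit
$T=N\to\infty$ and obtained a Pfaffian process whose kernel consists of
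Riemann-Liouville differintegrals of Bessel functions. Their theorem
concerns finitely many times strictly before $T$ and gives no rate.
Tightness and the behavior at the final time were postponed in
\cite[Remark 4]{KT07}.

Later work has gone in two directions. The first is the construction of
infinite systems of paths. Wu \cite{Wu21} proved weak convergence on path
space for the homogeneous hard-edge system with $\nu\ge0$, using the
Gibbs resampling method of Corwin and Hammond \cite{CH14}. Dimitrov and Yang
\cite{DY25} constructed Pfaffian line ensembles on a half-line at the
soft edge. For systems started from deterministic configurations see
\cite{KT11} and, in the Brownian case, \cite{AL26}.
The second direction is the speed of convergence at a single time.
Bornemann \cite{Bor16} found that a shift in the hard-edge scaling
gives the rate $N^{-2}$ for the smallest eigenvalue of the unitary
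ensemble (see also \cite{PS16}). Forrester and Trinh \cite{FT19}
found the corresponding shift for general $\beta$, and proved this rate
for the smallest eigenvalue when the exponent of the weight is an integer.
Cai and Taljan \cite{CT25} bounded the Wasserstein distance between
point counts in the unitary case with the rate $N^{-2}$. Kwak
\cite{Kwak26} constructed couplings of the $\beta$-Laguerre matrices
with the stochastic Bessel operator of \cite{RR09}, with Hilbert-Schmidt
error of order $N^{-1/2}$ for the inverses.

In the present paper we compare the laws of the whole trajectories in
total variation, and we allow the spatial window to grow with $N$.
The main theorem gives matching upper and lower bounds for all real
values of the parameters. The optimal duration is $T=N+\nu-\kappa/2$,
which agrees with the shift of \cite{FT19} at $\beta=1$. We know of no
earlier estimate of this kind, even for the one-time marginals.

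The proof does not use the Pfaffian kernel. We show that the expectation of
an arbitrary local observable, regarded as a function of $N$ and $\log T$,
satisfies a discrete transport equation and a discrete wave equation with
small source terms. The two equations together imply that it is almost
constant on the line $T=N+\nu-\kappa/2$. The source terms are written as
contour integrals of ratios of characteristic polynomials and are estimated
by stochastic monotonicity. Several ingredients adapt known ideas. The
Laguerre identities are those behind the classical skew-orthogonal
polynomials \cite{AFNM00}. The contour formula is modeled on the bilinear
identities of the Pfaff lattice \cite{AvM02}. Monotonicity of non-colliding
paths is a standard tool \cite{CH14,Wu21}, and our cutoff functions play
the role of the almost analytic extensions of Helffer and Sj\"ostrand.

The paper is organized as follows. Section 2 contains the definitions and the
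results. In Section 3 we derive the difference equations from one key
estimate, Proposition \ref{prop:key}. Section 4 treats characteristic
polynomials, and Section 5 proves the key estimate. In Section 6 we sum the
difference equations and prove the results. Three auxiliary lemmas
are proved in the appendices.

\section{Definition of Processes and Results}

\subsection{Non-colliding squared generalized meanders}

Fix $\nu>-1$ and $\kappa<2(\nu+1)$, and put
$$
\ma=\nu-\frac{\kappa}{2}>-1,\qquad \alpha=2\ma+1,\qquad \bar n=n+\ma .
$$
Let $\Q_x$ be the law of the squared Bessel process started at $x$ with
generator $\cA=2x\partial_x^2+2(\nu+1)\partial_x$, reflecting at the
origin if $\nu<0$. Let $p_t(x,y)$ be its transition density, and
write $\Delta({\bf y})=\prod_{i<j}(y_j-y_i)$.
The $N$-particle system ${\bf Y}(t)$, $t\in[0,T]$, starts from the origin.
Its joint density at times $0<t_1<\dots<t_{M+1}=T$, on ordered vectors, is
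proportional to
$$
\Delta({\bf y}^{(1)})\prod_j (y_j^{(1)})^{\nu}e^{-y_j^{(1)}/2t_1}
\prod_{m=1}^M\det_{i,j}\big[p_{t_{m+1}-t_m}(y_i^{(m)},y_j^{(m+1)})\big]
\prod_j (y_j^{(M+1)})^{-\kappa/2}.
$$
This is the formula of \cite[Section 3.1]{KT07}, where $\kappa\ge0$ is assumed.

We reverse time and put $Z_j(u)=Y_j(T-u)$. Since $x^\nu p_t(x,y)$ is
symmetric, the Karlin-McGregor formula \cite{KM59} shows that for $0\le S<T$
the law of $(Z_j(u))_{u\le S}$ is proportional to
\begin{equation}\label{eq:law}
\1_{(\gamma_1<\dots<\gamma_N\text{ on }[0,S])}\,\Delta(\gamma(S))
\prod_{j=1}^N e^{-\gamma_j(S)/2(T-S)}\,x_j^{\ma}\,dx_j\,\Q_{x_j}(d\gamma_j).
\end{equation}
In particular $Z(0)$ is the Laguerre orthogonal ensemble with weight
$x^\ma e^{-x/2T}$.

Let $\mX$ be the space of locally finite integer-valued measures on
$\R_+=[0,\infty)$ with the vague topology. Let $\bP_{N,T}$ be the law on
$C((-\infty,0],\mX)$ of
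$$
\widehat\Xi_{N,T}(s)=\sum_{j=1}^N\delta_{Y_j(T+s)},\qquad -T/2\le s\le 0,
$$
kept constant for $s<-T/2$. Let $\cF_{L,S}$ be the $\sigma$-field generated
by the restrictions of the configurations to $[0,L]$ at all times
$s\in[-S,0]$. We put
$$
d_{L,S}(\bP,\bP')=\sup_{E\in\cF_{L,S}}|\bP(E)-\bP'(E)|,\qquad
\delta(N,T,L)=\frac{|T-N-\ma|}{N}\,L^{1/2}+\frac{L^{3/2}}{N^2}.
$$

\subsection{Results}

\begin{thm}\label{thm:main}
Let $\nu>-1$ and $\kappa<2(\nu+1)$. There is a probability measure
$\bP_\infty$ on $C((-\infty,0],\mX)$ with the following property.
For every $S\ge0$ there are positive constants $c,C,L_0,N_0$, depending
only on $\nu,\kappa,S$, such that
$$
c\min\{1,\delta(N,T,L)\}\ \le\ d_{L,S}(\bP_{N,T},\bP_\infty)\ \le\
C\min\{1,\delta(N,T,L)\}
$$
for all $N\ge N_0$, $T\in[N/2,2N]$ and $L\ge L_0$.
\end{thm}

\begin{cor}\label{cor:paths}
Let $T_N=N+O(1)$.

\noindent{\rm (1)} $\bP_{N,T_N}$ converges weakly to $\bP_\infty$. Under
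$\bP_\infty$ the process consists of infinitely many continuous paths on
$(-\infty,0]$ which never collide.

\noindent{\rm (2)} Let $S\ge 0$ and $1\le K_N\le N$. The total variation
distance between the laws, under $\bP_{N,T_N}$ and $\bP_\infty$, of the lowest
$K_N$ paths on $[-S,0]$ tends to zero if and only if $K_N=o(N^{2/3})$.
\end{cor}

\noindent{\bf Remark 1.}
For $\kappa\ge0$, taking $T=N$ shows that $\bP_\infty$ has at negative times the
finite dimensional distributions of the Pfaffian process of
\cite[Theorem 2.1]{KT07}. That theorem is used only for this identification.
In a fixed window $L\ge L_0$, the choice $T=N$ has an error of exact order
$N^{-1}$ when $\ma\neq0$. The choice $T=N+\ma$ has an error of exact order
$N^{-2}$, and no $T$ does better.

\vskip 0.2cm
\noindent{\bf Remark 2.}
The case $S=0$ is a theorem on the Laguerre orthogonal ensemble. It shows
that the configuration at $s=0$ is the $\beta=1$ hard-edge process \cite{RR09}
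belonging to the weight $x^\ma$. By continuity, the Pfaffian process converges
almost surely to this configuration as $s\uparrow0$. For $\kappa=\nu+1$,
$\nu=0,1,\dots$, it is the hard edge of the chiral GOE. For
$(\nu,\kappa)=(-1/2,0)$ it is that of the real-component version of class D.
These are the terminal states anticipated in \cite[Remark 3]{KT07}.

\vskip 0.2cm
\noindent{\bf Remark 3.}
The length $S$ of the time interval is arbitrary but fixed. We do not
determine how the distance behaves when $S$ grows with $N$.

\section{Difference Equations for Local Observables}

From now on $S$ is fixed and $k=\sqrt L$. Constants $c,C$, and those implied
by $O(\cdot)$ and $\asymp$, depend only on $\nu,\kappa,S$. In Sections 3--5
we assume that
\begin{equation}\label{eq:standing}
N/4\le T\le 4N,\qquad k_0\le k\le 2N^{3/4},
\end{equation}
where $k_0$ is a large constant. We write $\E_n=\E_{n,T}$.

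An {\it observable} is a real $\cF_{L,S}$-measurable function $F$ such that
$|F|\le e^G$ for some $G$ of the form
\begin{equation}\label{eq:G}
G={\rm const}\pm\sum_jh(Z_j(S)),\qquad h:\R_+\to[0,1]\text{ nonincreasing}.
\end{equation}
Let $\|F\|=\|F\|_{N,T}$ be the infimum of $(\E_Ne^{2G})^{1/2}$ over these $G$.
Clearly $\|F\|\le\sup|F|$. Unbounded observables will be needed only for the
lower bound. An observable can be evaluated on any finite family $Z$ of
paths, and
$$
\nabla_\gamma F=F(Z\cup\gamma)-F(Z)
$$
vanishes unless the path $\gamma$ hits $[0,L]$ during $[0,S]$.

\subsection{A locality identity}

Let $\cP f(x)=\Q_x[f(\gamma(S))]$. We consider functions $f=\cP f^\flat$,
where $f^\flat$ is continuous and decays exponentially, and put
$$
\tau_F(f_1,\dots,f_n)=\int_{x_1<\dots<x_n}\prod_jx_j^\ma dx_j\
\Big(\bigotimes_j\Q_{x_j}\Big)\Big[F(\gamma_1,\dots,\gamma_n)
\det_{i,j}f_i^\flat(\gamma_j(S))\Big].
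$$
Exchanging two paths after their first meeting leaves $F$ unchanged and
reverses the sign of the determinant. As in \cite{KM59}, we may therefore insert
the indicator of non-collision. For $F=1$ the expectation equals
$\det f_i(x_j)$.

Put $e_m(x)=x^me^{-x/2T}$ and $\sigma=1-S/T$. Differentiating
\begin{equation}\label{eq:laplace}
\cP[e^{-\lambda\,\cdot}](x)=(1+2\lambda S)^{-\nu-1}e^{-\lambda x/(1+2\lambda S)}
\end{equation}
at $\lambda=1/(2\sigma T)$, we find that $e_m^\flat(y)$ is
$\sigma^{-\nu-1-2m}e^{-y/2\sigma T}$ times a monic polynomial of degree $m$.
Hence by (\ref{eq:law})
$$
\tau_F(e_0,\dots,e_{n-1})=\tau_n\E_nF,
$$
where $\tau_n$ denotes the value of the left side for $F=1$. We introduce
\begin{align*}
P_n(z)&=\sigma^{-\nu-1-2n}e^{-z/2\sigma T}\prod_{j=1}^n(z-Z_j(S)),&
\phi(x)&=\E_N\prod_{j=1}^N\sgn(x-Z_j(0)),\\
v_F^\flat(z)&=\frac{2\tau_{N-1}}{\tau_N}\E_{N-1}[FP_{N-1}(z)],&
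q_F(z)&=\frac{\tau_{N+1}}{\sigma^2\tau_N}\E_{N+1}\Big[\frac{F}{P_{N+1}(z)}\Big],
\end{align*}
and $v_F=\cP v_F^\flat$. Expansion along the last row gives
\begin{equation}\label{eq:C}
\cC_F[f]:=\frac{\tau_F(e_0,\dots,e_{N-1},f)}{\tau_N}
=\frac{\tau_{N+1}}{\sigma^2\tau_N}\E_{N+1}\Big[F\sum_j
\frac{f^\flat(Z_j(S))}{P_{N+1}'(Z_j(S))}\Big].
\end{equation}
Let $v$ be $v_F$ for $F=1$, and let $\cD=\ma+1+x\partial_x$. When $F=1$ everything
can be computed at time $u=0$, and
\begin{equation}\label{eq:F=1}
\begin{gathered}
v(x)=\frac{2\tau_{N-1}}{\tau_N}e^{-x/2T}\,\E_{N-1}\prod_j(x-Z_j(0)),
\qquad \phi'=x^\ma v,\\
\cC_1[f]=\int_0^\infty x^\ma f\phi\,dx,\qquad
\cC_1[\cD\psi]=-\int_0^\infty x^\alpha\psi v\,dx .
\end{gathered}
\end{equation}
Since $\cC_1[e_m]=0$ for $m<N$, the last formula shows that $v$ is orthogonal to
$e_0,\dots,e_{N-2}$ for the weight $x^\alpha$. Thus $v$ is a multiple of
$\ell_{N-1}$, where
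$$
\ell_m(x)=e^{-x/2T}L_m^\alpha(x/T)
$$
and $L_m^\alpha$ is the Laguerre polynomial. The following facts are proved in
Appendix C.

\begin{lem}\label{lem:laguerre}
Let $\beta_N=\tau_{N+1}\tau_{N-1}/\tau_N^2$. Then $\beta_N\asymp N^2$ and
$|v(0)|\asymp1$. Moreover, the integrals of $x\phi'(x)^2$ over $[0,L]$ and over
$[L/4,L/2]$ are both $\asymp k$.
\end{lem}

Our basic object is the linear functional
$$
\Lambda_F[\psi]=\cC_F[\cD\psi]+\int_0^\infty x^\alpha\psi v_F\,dx .
$$
Here $\psi$ is smooth and exponentially decaying, and $\cD\psi$ is of the form
$\cP f^\flat$. By (\ref{eq:F=1}), $\Lambda_1=0$. In general $\Lambda_F$ only
involves paths which hit the window.

\begin{lem}\label{lem:local}
With $\gamma$ independent of $Z$,
\begin{align*}
\Lambda_F[\psi]={}&\int_0^\infty x^\ma\,\E_N\Q_x\Big[\nabla_\gamma F\;
(\cD\psi)^\flat(\gamma(S))\prod_j\sgn(x-Z_j(0))\Big]dx\\
&-\frac{2\tau_{N-1}}{\tau_N}\int_0^\infty x^\alpha\psi(x)\,
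\E_{N-1}\Q_x\big[\nabla_\gamma F\;P_{N-1}(\gamma(S))\big]dx .
\end{align*}
\end{lem}

\begin{proof}
Expand the determinant in $\cC_F[\cD\psi]$ along its last row. We obtain $N$
paths $Z$ carrying the determinant of $e_0^\flat,\dots,e_{N-1}^\flat$, and one
path $\gamma$ started at $x$ carrying
$(\cD\psi)^\flat(\gamma(S))\prod_j\sgn(x-x_j)$. Write
$F(Z\cup\gamma)=\nabla_\gamma F+F(Z)$. The first summand gives the first term of
the lemma. In the second summand $\gamma$ integrates out. With
$g=x^{\ma+1}\psi$, so that $g'=x^\ma\cD\psi$, it leaves
$$
\int_0^\infty g'(x)\prod_j\sgn(x-x_j)\,dx
=-2\sum_jg(x_j)\prod_{i\ne j}\sgn(x_j-x_i).
$$
In the $j$-th term, call the $j$-th path $\gamma$ and use the sign to move it to
the last column. The determinant factors into that of the other $N-1$ paths and
$P_{N-1}(\gamma(S))$. The result is
$$
-\frac{2\tau_{N-1}}{\tau_N}\int_0^\infty x^\alpha\psi(x)\,
\E_{N-1}\Q_x[F(Z\cup\gamma)P_{N-1}(\gamma(S))]\,dx .
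$$
Splitting $F(Z\cup\gamma)$ again, we get the second term of the lemma and
$-\int x^\alpha\psi v_F\,dx$.
\end{proof}

The key estimate, proved in Section 5, is the following.

\begin{prop}\label{prop:key}
For $i\in\{0,1,2\}$ and $j\in\{0,1\}$,
$$
\big|\Lambda_F[x^i(x\partial_x)^jv]\big|\le C\|F\|\,k^{2i+j+1}.
$$
\end{prop}

\subsection{The transport equation and the wave equation}

Fix $F$, and put $\mu_n=\E_{n,T}F$, $\theta=T\partial_T$ and
$$
D_n=\mu_{n+1}-\mu_{n-1},\qquad U_n=D_{n+1}+D_{n-1},\qquad V_n=D_{n+1}-D_{n-1}.
$$
We normalize $\Lambda_F$ by setting $A_N=-(T/\beta_N)\Lambda_F$, and put
$R_N=A_N[xv]/(2T)$.

\begin{prop}\label{prop:diff}
We have $D_N=A_N[v]$ and
\begin{equation}\label{eq:transport}
\bar nD_n+\theta(\mu_{n+1}+\mu_{n-1})=R_n .
\end{equation}
Suppose that {\rm (\ref{eq:standing})} and $\|F\|_{N,T}\le1$ hold for
$N=n-1,n,n+1$. Then
\begin{equation}\label{eq:bounds}
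\begin{gathered}
D_n=O(k/n),\qquad \theta D_n=O(k^2/n),\qquad V_n=O(k^2/n^2),\\
\theta\mu_n=O(k),\qquad \theta^2\mu_n=O(k^2),\qquad R_n=O(k^3/n^2),
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:wave}
\theta(\bar nU_n+4\theta\mu_n)=3\bar n(R_{n+1}-R_{n-1})+O(k^4/n^2).
\end{equation}
\end{prop}

\begin{proof}
Let $y=x/T$. The classical relations \cite[Section 5.1]{Sze} give
\begin{equation}\label{eq:rec}
\begin{aligned}
y\ell_m&=(2m+\alpha+1)\ell_m-(m+1)\ell_{m+1}-(m+\alpha)\ell_{m-1},\\
2\cD\ell_m&=(m+1)\ell_{m+1}-(m+\alpha)\ell_{m-1}.
\end{aligned}
\end{equation}
Let $\mu_n^{(1)},\mu_n^{(2)},\mu_n^{(11)}$ be the ratio
$\tau_F(\ell_0,\dots,\ell_{n-3},\ell_i,\ell_j)/\tau_1(\ell_0,\dots,\ell_{n-1})$ for
$(i,j)=(n-2,n)$, $(n-2,n+1)$, $(n-1,n)$, respectively. The form $\tau_F$ does not
depend on $T$, the denominator is proportional to $T^{n(\ma+1)}$, and
$\theta\ell_m=(\ma+1-\cD)\ell_m$. Therefore
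\begin{equation}\label{eq:theta}
\theta\mu_n=-\frac n2\mu_n^{(1)},\qquad
4\theta^2\mu_n=n\big[(n+1)\mu_n^{(2)}+(n-1)\mu_n^{(11)}-(n+\alpha)\mu_n\big].
\end{equation}

Expanding $v_F$ in the orthogonal system $(\ell_m)$, we see that
$\Lambda_F[\ell_m]$ equals, up to a factor independent of $F$ and $m$,
$$
\tau_F(\ell_0,\dots,\ell_{N-1},\cD\ell_m)+2\,\1_{(m<N)}(-1)^{N-1-m}\,
\frac{T^{\alpha+1}\Gamma(m+\alpha+1)}{m!}\,
\tau_F(\ell_0,\dots,\widehat{\ell_m},\dots,\ell_{N-1}),
$$
where the hat means omission. For $m=N-1$ this is a combination of $\mu_{N+1}$
and $\mu_{N-1}$ which vanishes for $F=1$. The coefficient of $e_N$ in $\cD v$ is
$-\tau_{N-1}/(T\tau_N)$, so $A_N[v]=D_N$.
Put $\psi_j=v(0)\ell_{N-1+j}/\ell_{N-1}(0)$, so that $\psi_0=v$, and put
$a_j^N=A_N[\psi_j]$, $b_j^N=A_N[y\psi_j]$. Comparing the cases $m=N-1+j$ with the
case $m=N-1$, and using (\ref{eq:theta}), we get
\begin{align*}
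a_1^N&=-\frac2N\theta\mu_{N+1},&
a_2^N&=\frac{(N+2)\mu_{N+1}^{(2)}-(N+1+\alpha)\mu_{N+1}}N,\\
a_{-1}^N&=-\frac{2}{N-1+\alpha}\theta\mu_{N-1},&
a_{-2}^N&=-\frac{(N-1)(N-2)}{(N-1+\alpha)(N-2+\alpha)}\mu_{N-1}^{(11)}.
\end{align*}
By (\ref{eq:rec}),
$b_j^N=2(\bar N+j)a_j^N-(N+j)a_{j+1}^N-(N+j-1+\alpha)a_{j-1}^N$.
Since $b_0^N=2R_N$, the case $j=0$ is (\ref{eq:transport}). The cases $j=\pm1$ read
\begin{align*}
(n-1)b_1^{n-1}&=-4\bar n\theta\mu_n-n\big[(n+1)\mu_n^{(2)}-(n+\alpha)\mu_n\big]
-(n-1)(n-1+\alpha)D_{n-1},\\
(n+\alpha)b_{-1}^{n+1}&=-4\bar n\theta\mu_n+n(n-1)\mu_n^{(11)}-n(n+\alpha)D_{n+1}.
\end{align*}
Subtracting them and using (\ref{eq:theta}), we obtain the exact wave equation
\begin{equation}\label{eq:wave0}
4\theta^2\mu_n=n(n+\alpha)D_{n+1}-(n-1)(n-1+\alpha)D_{n-1}
+(n+\alpha)b_{-1}^{n+1}-(n-1)b_1^{n-1}.
\end{equation}

By (\ref{eq:rec}), $N(\psi_{\pm1}-v)$ is a combination of $v$, $yv$ and
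$x\partial_xv$ with bounded coefficients. As $T/\beta_N\asymp1/N$,
Proposition \ref{prop:key} gives
$$
a_0^N=O(k/N),\quad a_{\pm1}^N=a_0^N+O(k^2/N^2),\quad
b_0^N=O(k^3/N^2),\quad b_{\pm1}^N=b_0^N+O(k^4/N^3).
$$
With the formulas for $a_{\pm1}$, these give the bounds on $D_n$, $R_n$,
$\theta\mu_n$ and $\theta D_n$. They also give
$D_{n\pm1}=-(2/n)\theta\mu_n+O(k^2/n^2)$, whence the bound on $V_n$. The bound on
$\theta^2\mu_n$ then follows from (\ref{eq:wave0}).

Finally, the two coefficients of $D_{n\pm1}$ in (\ref{eq:wave0}) are
$\bar n(\bar n\pm1)-\ma(\ma+1)$. Hence
$$
4\theta^2\mu_n=\bar n\big[(\bar n+1)D_{n+1}-(\bar n-1)D_{n-1}\big]
+2\bar n(R_{n+1}-R_{n-1})+O(k^4/n^2).
$$
By (\ref{eq:transport}) the bracket equals $R_{n+1}-R_{n-1}-\theta U_n$. This
proves (\ref{eq:wave}).
\end{proof}

\section{Estimates of Characteristic Polynomials}

\subsection{Comparison and concentration}

Let $\bP_n^\omega$ be the law (\ref{eq:law}) of $n$ paths, with the factor
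$e^{-y/2(T-S)}$ replaced by a positive, exponentially decaying $C^1$ function
$\omega(y)$. The next lemma is proved in Appendix A.

\begin{lem}\label{lem:compare}
{\rm (1)} Let $h_1,\dots,h_r\ge0$ be bounded and nonincreasing, and let
$u_1,\dots,u_r\in[0,S]$. The law of $\sum_{i,j}h_i(Z_j(u_i))$ under
$\bP_n^\omega$ increases stochastically with $n$.

\noindent{\rm (2)} Let $m$ be an integer with $m\ge|n_1-n_2|$ and
$m\ge\sup_y|y(\log\omega_1/\omega_2)'(y)|$. If $h:\R_+\to[0,1]$ is nonincreasing,
then $\sum_jh(Z_j(S))$ under $\bP_{n_1}^{\omega_1}$ is stochastically dominated by
$m+\sum_jh(Z_j(S))$ under $\bP_{n_2}^{\omega_2}$.
\end{lem}

Write $\langle h\rangle=\sum_jh(Z_j(S))$. Let $h$ be a $C^1$ function with
$h(\infty)=0$. It is a superposition of the functions $\1_{[0,y]}$, so part (2) gives
\begin{equation}\label{eq:means}
\big|\E_{n_1}^{\omega_1}\langle h\rangle-\E_{n_2}^{\omega_2}\langle h\rangle\big|
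\le m\|h'\|_1 .
\end{equation}
Now $\log\E_n^\omega e^{\langle h\rangle}=\int_0^1\E_n^{\omega e^{th}}\langle h\rangle\,dt$.
Hence
\begin{equation}\label{eq:conc}
\E_n^\omega\exp\big\{\langle h\rangle-\E_n^\omega\langle h\rangle\big\}\le e^{K(K+1)}
\qquad\text{if }\ \|h'\|_1\le K,\ \ \|yh'\|_\infty\le K .
\end{equation}
Part (2) also gives
\begin{equation}\label{eq:tilt}
\E^\omega_n e^{2G}\le C\,\E_Ne^{2G}
\end{equation}
for $G$ as in (\ref{eq:G}), whenever $|n-N|\le1$ and $\omega$ is the original weight
multiplied by $1$, $y+s$ or $1/(y+s)$ with $s>0$.

\subsection{Estimates on the negative axis}

We use the following norms on entire functions:
$$
[f]_{X,\epsilon}=\sup_{\zeta\in\mathbb C}|f((X+\zeta)^2)|\,e^{-\epsilon|\zeta|^2},
\qquad X\in\mathbb C,\ \epsilon>0.
$$
The operators $e^{\pm S\cA}$ are defined by their power series. The next lemma is
proved in Appendix B.

\begin{lem}\label{lem:heat}
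There is $\epsilon_0=\epsilon_0(\nu,S)>0$ such that for $\epsilon\le\epsilon_0$
\begin{gather*}
[e^{\pm S\cA}f]_{X,2\epsilon}\le2[f]_{X,\epsilon},\qquad
[fg]_{X,2\epsilon}\le[f]_{X,\epsilon}[g]_{X,\epsilon},\\
[z\partial_zf]_{X,2\epsilon}\le C_\epsilon(1+|X|)[f]_{X,\epsilon},\qquad
[zf]_{X,2\epsilon}\le C_\epsilon(1+|X|)^2[f]_{X,\epsilon}.
\end{gather*}
If $[f]_{0,\epsilon_0/4}<\infty$, then $\cP f=e^{S\cA}f$ and
$\cP e^{-S\cA}f=f$ on $\R_+$.
\end{lem}

Thus $f^\flat=e^{-S\cA}f$ for the entire functions considered below. For $s>0$ put
$$
M_0(s)=|v(-s)|,\quad M_+(s)=|v^\flat(-s)|,\quad M_-(s)=|q_1(-s)|,\quad
\varpi(s)=s^{-1/2}+T^{-1}.
$$
The functions $M_0$ and $M_+$ are increasing.

\begin{lem}\label{lem:real}
For all $s>0$,
\begin{equation}\label{eq:crude}
M_0(s)\le M_+(s)\le Ce^{C(\sqrt s+s/T)} .
\end{equation}
There is a constant $s_0$ such that for $s'\ge s\ge s_0$
\begin{equation}\label{eq:real}
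M_+(s')\le CM_+(s)e^{Cs'\varpi(s)},\qquad
M_+(s)M_-(s)\le\frac Cs\,e^{Cs/T^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi=M_0'/M_0=1/(2T)+\sum_i1/(s+z_i)$, where $z_i>0$ are the zeros of $v$.
It is decreasing, and $-s\varphi'\le\varphi$. The Laguerre equation gives
$$
s(\varphi'+\varphi^2)+(\alpha+1)\varphi=\frac{\bar N}T+\frac s{4T^2}.
$$
Hence $\varphi(0)\le C$, and $\varphi(s)\le C\varpi(s)$ for $s\ge1$.
The substitution $x=-s$ changes $\cA$ into $-\cA$, so
$M_+=e^{S\cA}M_0=\cP M_0$. The Taylor coefficients of $M_0$ are positive, so
$M_+\ge M_0$. We also have $M_0(s')\le M_0(s)e^{\varphi(s)(s'-s)}$ for all $s'\ge 0$.
Therefore (\ref{eq:laplace}), with $\lambda=-\varphi(s)$, gives for $s\ge s_0$
\begin{equation}\label{eq:M0}
M_+(s)\le CM_0(s)e^{Cs\varphi(s)^2}\le CM_0(s)e^{Cs/T^2}.
\end{equation}
Together with $|v(0)|\le C$, this proves (\ref{eq:crude}) and the first
inequality in (\ref{eq:real}).

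Take $f^\flat(y)=e^{-y/2\sigma T}/(y+s)$. By (\ref{eq:C}),
$M_-(s)=e^{-s/2\sigma T}|\cC_1[f]|$. By (\ref{eq:laplace}),
$$
f=e_0\int_0^\infty e^{-\lambda s}(\sigma^{-1}+2\lambda S)^{-\nu-1}
e^{-\lambda_0x}d\lambda,\qquad
\lambda_0=\frac{\sigma^2\lambda}{1+2\sigma S\lambda}.
$$
For $s\ge1$ the mixing measure has density at most $Ce^{-\lambda_0s}$ in the
variable $\lambda_0$. Indeed, $d\lambda/d\lambda_0=\sigma^{-2}(1+2\sigma S\lambda)^2$
and $\lambda_0\le\lambda$, with $\lambda_0\le\lambda/2$ when $2\sigma S\lambda\ge1$.
Moreover, $\cC_1[e_0e^{-\lambda_0x}]$ has a sign independent of $\lambda_0$, since
it is an average of $N$-th divided differences of $e^{-\lambda_0x}$. It follows that
$|\cC_1[f]|\le C|\cC_1[e_0/(x+s)]|$.

Write $v=Qe_0$, where $Q$ is a polynomial of degree $N-1$. Since $\cC_1$ annihilates
$e_0\,(Q(x)-Q(-s))/(x+s)$, (\ref{eq:F=1}) gives
$$
Q(-s)\,\cC_1\Big[\frac{e_0}{x+s}\Big]=\int_0^\infty\frac{\phi\phi'}{x+s}\,dx
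=-\frac12\int_0^\infty\frac{1-\phi^2}{(x+s)^2}\,dx .
$$
Here we used $\phi(0)^2=1$. As $|\phi|\le1$, the right side is at most $1/(2s)$ in
absolute value. Thus $M_0(s)M_-(s)\le C/s$, and (\ref{eq:M0}) completes the proof.
\end{proof}

\subsection{Estimates in the complex plane}

\begin{lem}\label{lem:complex}
Let $0<\eta\le1$, $s=|z|\ge s_0$ and ${\rm dist}(z,\R_+)\ge\eta s$. For all
observables $F,F'$ and all $z'\in\mathbb C$,
$$
|v_F^\flat(z')\,q_{F'}(z)|\le\|F\|\,\|F'\|\,\frac Cs
\exp\Big\{C\eta^{-2}+\frac{Cs}{T^2}+C\eta^{-1}|z'-z|\,\varpi(s)\Big\}.
$$
\end{lem}

\begin{proof}
Let $\E^+$ be $\E_{N-1}$ tilted by $|P_{N-1}(-s)|$, and let $\E^-$ be $\E_{N+1}$
tilted by $|P_{N+1}(-s)|^{-1}$. Put
$$
h(y)=\log\frac{|z-y|}{y+s},\qquad
W=\frac1{2\sigma T}+\sum_j\frac1{Z_j(S)+s},\qquad
B=\frac{{\rm Re}\,z+s}{2\sigma T}.
$$
For $y\ge 0$ we have $|z-y|\ge\eta(y+s)/3$. Hence
$|h'(y)|\le C\eta^{-1}s/(y+s)^2$, and
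\begin{align*}
|v_F^\flat(z')|&\le M_+(s)\,\E^+\big[|F|\exp\{-B+\langle h\rangle+3\eta^{-1}|z'-z|W\}\big],\\
|q_{F'}(z)|&\le M_-(s)\,\E^-\big[|F'|\exp\{B-\langle h\rangle\}\big].
\end{align*}
By Jensen's inequality and (\ref{eq:real}),
$$
\frac s2\,\E^+W\le\E^+\log\Big|\frac{P_{N-1}(-2s)}{P_{N-1}(-s)}\Big|
\le\log\frac{M_+(2s)}{M_+(s)}\le Cs\varpi(s).
$$
Suppose first that $|z'|\le4s$. We separate $F$ and $F'$ by the Cauchy-Schwarz
inequality and (\ref{eq:tilt}), and apply (\ref{eq:conc}) with $K=C/\eta$ to both
exponentials. In the product, $B$ cancels, and
$|\E^+\langle h\rangle-\E^-\langle h\rangle|\le C/\eta$ by (\ref{eq:means}).
The second inequality in (\ref{eq:real}) gives the assertion.

If $|z'|>4s$, then $|P_{N-1}(z')|\le|P_{N-1}(-|z'|)|$. So (\ref{eq:tilt}) and
(\ref{eq:real}) give
$$
|v_F^\flat(z')|\le C\|F\|M_+(|z'|)\le C\|F\|\,|v^\flat(-s)|\,e^{C|z'|\varpi(s)}.
$$
We apply the first case to $v^\flat(-s)q_{F'}(z)$, and note that $|z'|$ and
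$|z+s|$ are at most $2|z'-z|$.
\end{proof}

\section{Proof of the Key Estimate}

We fix $\epsilon=2^{-10}\epsilon_0$ and write $[f]_X=[f]_{X,\epsilon}$. This allows
the repeated applications of Lemma \ref{lem:heat} below. We may assume $\|F\|\le1$.

\subsection{A partition of unity by entire functions}

For $p\ge1$ let $t_p=4+1/p$, and define an entire function $\varrho_p$ by
$$
\varrho_p(X^2)=\sqrt{2^p/\pi}\int_{-t_p}^{t_p}e^{-2^p(X/k-t)^2}dt .
$$
With $X=k(r+\sqrt{-1}\,r')$, the Gaussian tail bound gives
$$
|\varrho_p|\le\exp\{2^p[r'^2-(|r|-t_p)_+^2]\},\qquad
|1-\varrho_p|\le\exp\{2^p[r'^2-(t_p-|r|)_+^2]\}.
$$
Let $p_0$ be a large constant, chosen below, and let $2^{p_1}\in[k^{3/2},2k^{3/2})$.
The constant $k_0$ is chosen after $p_0$. Put
$$
\chi_p=\varrho_p\prod_{p_0\le p'<p}(1-\varrho_{p'}),\qquad
\chi_*=\prod_{p_0\le p'\le p_1}(1-\varrho_{p'}),\qquad\text{so that}\quad
\chi_*+\sum_{p=p_0}^{p_1}\chi_p=1 .
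$$
Since $t_{p-1}-t_p\ge p^{-2}$, we have
$(|r|-t_p)_+^2+(t_{p-1}-|r|)_+^2\ge cp^{-4}(1+r^2)$. Hence there is an absolute
constant $c_1>0$ with
\begin{align*}
|\chi_p(X^2)|&\le C\exp\{2^{p+1}r'^2-4c_12^pp^{-4}(1+r^2)\},\\
|\chi_*(X^2)|&\le\exp\{2^{p_1+1}r'^2-2^{p_1}(4-|r|)_+^2\}.
\end{align*}
The prefactor $C$ is needed only for $p=p_0$, and it depends on $p_0$.

Let $\eta_p=c_2p^{-2}$ with a small absolute constant $c_2$, and let
$\Omega_p=\{X:|r'|\le\eta_p(1+|r|)\}$. A shift of $X$ by $\zeta$ changes $r$ and $r'$
by at most $|\zeta|/k$, and $2^{p_1}/k^2$ is small. Therefore
\begin{align}
[\chi_p]_X&\le C\exp\{-c_12^pp^{-4}(1+r^2)\},&&X\in\Omega_p,\label{eq:chip}\\
[\chi_*]_X&\le\exp\{-k^{3/2}\1_{(X\le2k)}\},&&X\in\R_+.\label{eq:chistar}
\end{align}

\subsection{The main terms}

Let $\cB=\chi_px^i(x\partial_x)^j$. Its adjoint for the weight $x^\alpha$ is
$\cB^*=(-x\partial_x-\alpha-1)^jx^i\chi_p$. By (\ref{eq:F=1}),
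$$
\Lambda_F[\cB v]=\cC_F[\cD\cB v]-\cC_1[\cD\cB^*v_F].
$$
Let $\Gamma_p$ be the image under $X\mapsto X^2$ of the upper boundary of $\Omega_p$,
oriented positively around $\R_+$. By (\ref{eq:C}) and the residue theorem,
\begin{equation}\label{eq:contour}
\Lambda_F[\cB v]=\frac1{2\pi\sqrt{-1}}\int_{\Gamma_p}\Big\{
q_F\;e^{-S\cA}\cD\cB e^{S\cA}v^\flat-q_1\;e^{-S\cA}\cD\cB^*e^{S\cA}v_F^\flat\Big\}dz .
\end{equation}
To justify this, note that $v^\flat$ and $v_F^\flat$ are polynomials times
$e^{-z/2\sigma T}$. Their norms $[\,\cdot\,]_X$ are thus at most a polynomial in $|X|$
times $|e^{-X^2/2\sigma T}|e^{C|X|^2/T^2}$. By Lemma \ref{lem:heat} and
(\ref{eq:chip}), for $p_0$ large the two functions $e^{-S\cA}(\cdots)$ decay
exponentially on and inside $\Gamma_p$, even after multiplication by
$e^{z/2\sigma T}$. This also shows that the functions $\cB v$ belong to the domain of
$\Lambda_F$.

For $z=X^2\in\Gamma_p$ we have
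$$
\eta_pk\le|X|\le Ck(1+|r|),\qquad {\rm dist}(z,\R_+)\ge c\eta_p|z|,\qquad
|dz|/|z|\le C\eta_p^{-1}dr .
$$
For $z'=(X+\zeta)^2$,
$$
\eta_p^{-1}|z'-z|\,\varpi(|z|)\le C\eta_p^{-1}(1+|r|)|\zeta|+C\eta_p^{-2}k^{-1}|\zeta|^2 .
$$
Since $\eta_p^{-1}\le C\log^2k$, the coefficient of $|\zeta|^2$ is as small as we
wish when $k_0$ is large. Lemma \ref{lem:complex} therefore gives
$$
|q_F(z)|\,[v^\flat]_X+|q_1(z)|\,[v_F^\flat]_X\le\frac C{|z|}\exp\{C_1p^4(1+r^2)\},
$$
where $C_1$ does not depend on $p_0$. We insert this in (\ref{eq:contour}) and use
Lemma \ref{lem:heat} and (\ref{eq:chip}). We obtain
$$
|\Lambda_F[\cB v]|\le Ck^{2i+j+1}\int_\R p^2(1+|r|)^6
\exp\{(C_1p^4-c_12^pp^{-4})(1+r^2)\}\,dr .
$$
Choose $p_0$ so large that $C_1p^4\le c_12^{p-1}p^{-4}$ for all $p\ge p_0$. Then the
sum over $p$ is at most $Ck^{2i+j+1}$.

\subsection{The remainder}

Let $\psi=\chi_*x^i(x\partial_x)^jv$. We have $|v(z)|\le M_0(|z|)$. Hence
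(\ref{eq:crude}), (\ref{eq:chistar}) and Lemma \ref{lem:heat} give, for $X\ge0$,
$$
|\psi(X^2)|+|(\cD\psi)^\flat(X^2)|\le C\exp\{C(X+X^2/T)-k^{3/2}\1_{(X\le2k)}\}.
$$
We use Lemma \ref{lem:local}. Choose $G$ as in (\ref{eq:G}) with $|F|\le e^G$ and
$\E_Ne^{2G}\le2$. Then $|\nabla_\gamma F|\le(1+e)e^{G(Z)}$. For $y>0$,
(\ref{eq:tilt}) gives
$$
\frac{2\tau_{N-1}}{\tau_N}\E_{N-1}[e^G|P_{N-1}(y)|]\le CM_+(y),
$$
which is bounded by (\ref{eq:crude}).

Let $O$ be the oscillation of $\sqrt\gamma$ on $[0,S]$. On $[1,\infty)$ the process
$\sqrt\gamma$ is a Brownian motion with bounded drift. So
$\Q_x(O>t)\le Ce^{-ct^2}$ uniformly in $x$. If $\gamma$ hits $[0,L]$, both $\sqrt x$ and
$\sqrt{\gamma(S)}$ are at most $k+O$. Consequently
\begin{align*}
|\Lambda_F[\psi]|&\le C\int_0^\infty(x^\ma+x^\alpha)\,\Q_x\Big[\1_{(\sqrt x\le k+O)}
\exp\Big\{C(k+O)+\frac{C(k+O)^2}T-k^{3/2}\1_{(O\le k)}\Big\}\Big]dx\\
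&\le Ce^{Ck}\big(e^{-k^{3/2}}+e^{-ck^2}\big)\le C .
\end{align*}
Together with Section 5.2, this proves Proposition \ref{prop:key}. \qed

\section{Asymptotic Behavior of the Laws}

\subsection{Summation of the difference equations}

We regard $\mu_n,D_n,U_n,V_n,R_n$ as functions of $t=\log T$, so that
$\theta=d/dt$. We put $w_n=\mu_n(\log\bar n)$. Integrating (\ref{eq:transport})
between $t_\pm=\log(\bar n\pm1)$ gives the exact formula
\begin{equation}\label{eq:step}
w_{n+1}-w_{n-1}=\frac{D_n(t_+)+D_n(t_-)}2-\frac{\bar n}2\int_{t_-}^{t_+}D_n\,dt
+\frac12\int_{t_-}^{t_+}R_n\,dt .
\end{equation}
Here $\bar n(t_+-t_-)/2=1+O(n^{-2})$. By (\ref{eq:bounds}), the right side of
(\ref{eq:step}) is $O(k^2/n^2)$. Summing this bound would only give $k^2/N$. We
use the wave equation to obtain the correct order.

\begin{prop}\label{prop:sum}
Let $k_0\le k\le N^{3/4}$. Suppose that $\|F\|_{n,T}\le1$ whenever $n\ge N-4$ and
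$|\log(T/\bar n)|\le2/k$. Then $|w_{N'}-w_N|\le Ck^3/N^2$ for all $N'\ge N$ of the same
parity as $N$.
\end{prop}

\begin{proof}
By dyadic summation we may assume $N'\le2N$. Let $I$ be any set of consecutive
integers of this parity in $[N,2N]$. The sum and the difference of
(\ref{eq:transport}) at $n\pm1$ are
\begin{align}
\bar nU_n+4\theta\mu_n+V_n+\theta V_n&=R_{n+1}+R_{n-1},\label{eq:sum}\\
\bar nV_n+U_n+\theta U_n&=R_{n+1}-R_{n-1}.\label{eq:dif}
\end{align}

{\it Step 1.} Put $\Theta_I(\rho)=\sum_{n\in I}\bar n^{-1}V_n(\log\bar n+\rho)$. We claim that
\begin{equation}\label{eq:claim}
\Theta_I'(\rho)=O(k^3/N^2),\qquad|\rho|\le2/\bar N .
\end{equation}
Consider
$$
\Sigma(\rho)=\sum_{n\in I}\frac1{\bar n}(\bar nU_n+4\theta\mu_n)(\log\bar n+\rho)
+3\sum_{n:\,n,n+2\in I}\int_{\log\bar n}^{\log(\bar n+2)}R_{n+1}(t+\rho)\,dt .
$$
We differentiate and use (\ref{eq:wave}). All terms containing $R$ cancel, except for two
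boundary terms of size $O(k^3/N^2)$. Thus $\Sigma'=O(k^4/N^2)$. On the other hand,
(\ref{eq:sum}) and (\ref{eq:bounds}) give
$$
\Sigma=-\Theta_I'+O(k^3/N^2),\qquad\Theta_I=O(k^2/N^2).
$$
So the average of $\Sigma$ over $[\rho,\rho+1/k]$ is $O(k^3/N^2)$. By the bound on
$\Sigma'$, the same holds for $\Sigma(\rho)$. This proves (\ref{eq:claim}).

{\it Step 2.} Fix $n$, write $t=\log\bar n+r/\bar n$ with $|r|\le3$, and let a prime
denote $d/dr$. Put $U=U_n$, $V=V_n$, $H=\mu_{n+2}+\mu_{n-2}$, and let $\simeq$ mean equality
up to $O(k^3/n^3)$. Note that $4\mu_n+V=2H-V$ and $U'=O(k^2/n^2)$. Hence
(\ref{eq:sum}) and (\ref{eq:dif}) become
$$
U+2H'-V'\simeq0,\qquad V+U'\simeq-U(0)/\bar n .
$$
The values $w_{n\pm2}$ correspond to $r=\pm2-2/\bar n+O(n^{-2})$. By (\ref{eq:bounds}),
$\mu_{n+2}'$ and $\mu_{n-2}'$ are $O(k/n)$, and their values at any two points of $[-3,3]$
differ by $O(k^2/n^2)$. So the common shift $-2/\bar n$ may be dropped, and
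\begin{align*}
w_{n+2}-w_{n-2}&\simeq\frac{U(2)+U(-2)}2+\frac12\int_{-2}^2H'\,dr
\simeq\frac14\int_{-2}^2(rU'+V')\,dr\\
&\simeq\frac14\int_{-2}^2(V'-rV)\,dr=\int_\R{\cal K}(r)V'(r)\,dr,
\qquad{\cal K}(r)=\frac{r^2-2}8\,\1_{(|r|\le2)} .
\end{align*}

{\it Step 3.} Summing over $I=\{N,N+2,\dots,N'\}$, we get
$$
w_{N'+2}+w_{N'}-w_N-w_{N-2}=\int_{|\rho|\le2/\bar N}\sum_{n\in I}\bar n{\cal K}(\bar n\rho)\,
\frac{\theta V_n(\log\bar n+\rho)}{\bar n}\,d\rho+O(k^3/N^2).
$$
For each $\rho$, the sequence $\bar n{\cal K}(\bar n\rho)$, $n\in I$, has supremum and total
variation $O(N)$. Summation by parts and (\ref{eq:claim}) show that the integrand is
$O(k^3/N)$. Hence the integral is $O(k^3/N^2)$. Since $w_{n+2}-w_n=O(k^2/n^2)$ by
(\ref{eq:step}), the proposition follows.
\end{proof}

\subsection{The limit and the upper bound}

Apply Proposition \ref{prop:sum} to indicator functions. Along each parity class,
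the sequence $\bP_{n,\bar n}$ is Cauchy for every $d_{L,S}$. A suitable countable family of
compactly supported test functions embeds $\mX$ as a closed subset of $\R^{\mathbb N}$.
Any finitely many of the resulting real processes converge in total variation on
compact time intervals. By Kolmogorov's extension theorem, each parity class
converges weakly on $C((-\infty,0],\mX)$, and it converges to the same limit for every
$d_{L,S}$.

The two limits coincide. To see this, let $F=\exp\{-\sum_{i,j}h_i(Z_j(u_i))\}$, with
compactly supported $h_i$ as in Lemma \ref{lem:compare} (1). At a common value of $T$ we have
$\mu_{n+1}\le\mu_n\le\mu_{n-1}$. Since $D_n=O(k/n)$ and $\theta\mu_n=O(k)$, it follows that
$w_{n+1}-w_n\to0$. These $F$ determine the finite dimensional distributions. We call the
common limit $\bP_\infty$.

For $k_0\le k\le N^{3/4}$, Proposition \ref{prop:sum} and the bound on $\theta\mu_N$ now give
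\begin{equation}\label{eq:upper}
|\E_{N,T}F-\E_\infty F|\le C\Big(\frac{k^3}{N^2}+k\Big|\log\frac T{\bar N}\Big|\Big)
\le C\,\delta(N,T,L)
\end{equation}
whenever $|F|\le1$. For $k>N^{3/4}$ we have $\delta\ge1$. This proves the upper bound of
Theorem \ref{thm:main1x}.

\subsection{The lower bound}

Since $d_{L,S}\ge d_{L,0}$, we take $S=0$. Fix a smooth nonincreasing function $h$, equal
to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $h_L(x)=h(x/L)$ and consider the observable
$$
F=\cN_L=\sum_jh_L(Z_j(0)),\qquad k_0\le k\le N^{3/4}.
$$
By (\ref{eq:conc}), for all $n$ and $T$,
\begin{equation}\label{eq:Nconc}
\E_{n,T}\exp\{2|\cN_L-\E_{n,T}\cN_L|\}\le C .
\end{equation}
Here $\nabla_\gamma F=h_L(x)$. With $g=x^{i+1}\phi'$, $i\in\{0,1\}$, Lemma \ref{lem:local} gives
$$
-\Lambda_F[x^iv]=\int_0^\infty h_L(g\phi'-g'\phi)\,dx
=2\int_0^\infty h_Lx^{i+1}\phi'^2dx-\frac12\int_0^\infty(x^{i+1}h_L')'\phi^2dx .
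$$
The last term is $O(k^{2i})$ because $|\phi|\le1$. We enlarge $k_0$ as needed.
Lemma \ref{lem:laguerre} then shows that $D_n$ and $R_n$ are positive, with
$$
D_n\asymp k/n,\qquad R_n\asymp k^3/n^2 .
$$
By scaling, $\theta$ acts on $\mu_n$ by replacing $h_L$ with $xh_L'$. The same computation
therefore gives $\theta D_n=O(k/n)$ and $\theta^2D_n=O(k/n)$. Hence (\ref{eq:transport}) yields
\begin{equation}\label{eq:slope}
-\theta\mu_n\asymp k .
\end{equation}
The error of the trapezoidal rule in (\ref{eq:step}) is $O(k/n^3)$. So $w_{n+1}-w_{n-1}$ is
positive and $\asymp k^3/n^3$. We sum over $n$, using (\ref{eq:Nconc}) for uniform
integrability, and obtain
\begin{equation}\label{eq:mean}
\E_\infty\cN_L-\E_{N,T}\cN_L=B_1\frac{k^3}{N^2}+B_2\,k\log\frac T{\bar N},
\qquad c\le B_1,B_2\le C .
\end{equation}

The two terms may cancel, but not at two well separated scales. Let
$\delta=\delta(N,T,L)$, and let $\epsilon_1>0$ be a small constant. If
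$k|\log(T/\bar N)|\le(c/2C)k^3/N^2$, the first term of (\ref{eq:mean}) dominates.
Otherwise the second term dominates when $k$ is replaced by $\epsilon_1k$. Put
$L_0=k_0^2/\epsilon_1^2$. Then for $L\ge L_0$ there is $L'\in\{L,\epsilon_1^2L\}$ with
\begin{equation}\label{eq:gap}
|\E_\infty\cN_{L'}-\E_{N,T}\cN_{L'}|\ge c\,\delta .
\end{equation}

We have $\delta(N,T,L_0)\le C_0:=2\sqrt{L_0}+1$ for large $N$, and $d_{L,0}$ increases with
$L$. It is therefore enough to treat $\delta\le C_0$, which implies $k\le N^{3/4}$. Put
$\cN=\cN_{L'}-\E_\infty\cN_{L'}$. By (\ref{eq:mean}), $\E_{n,T'}\cN=O(1)$ for all pairs $(n,T')$
used in deriving (\ref{eq:upper}). For these pairs and $K>0$, the observables
$F_\pm=(\pm\cN-K)_+\le e^{\pm\cN-K}$ satisfy $\|F_\pm\|_{n,T'}\le Ce^{-K}$, by (\ref{eq:Nconc}).
The proof of (\ref{eq:upper}), with uniform integrability, gives
$$
|\E_{N,T}F_\pm-\E_\infty F_\pm|\le Ce^{-K}\delta .
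$$
Take a large constant $K$. By (\ref{eq:gap}), the two expectations of $\cN-F_++F_-$ differ
by at least $c\delta/2$. This function is $\cF_{L,0}$-measurable and bounded by $K$. Hence
$d_{L,0}\ge c\delta/(4K)$, and the proof of Theorem \ref{thm:main} is complete. \qed

\subsection{Proof of Corollary \ref{cor:paths}}

Weak convergence follows from Theorem \ref{thm:main}, as in Section 6.2.
The mean of $\cN_{L_0}$ is bounded in $N$, because $\cN_{L_0}$ converges in law and
satisfies (\ref{eq:Nconc}). By scaling, (\ref{eq:slope}) says that
$L\partial_L\E_{N,T}\cN_L\asymp\sqrt L$. Thus
\begin{equation}\label{eq:count}
\E_{N,T}\cN_L\asymp\sqrt L,\qquad 2L_0\le L\le N^{3/2}.
\end{equation}

By (\ref{eq:law}), $Z$ is a Doob transform of independent squared Bessel processes, and
$$
dZ_i=2\sqrt{Z_i}\,dB_i+\Big[2(\nu+1)+4\sum_{j\ne i}\frac{Z_i}{Z_i-Z_j}
-\frac{2Z_i}{T-u}\Big]du
$$
with independent Brownian motions $B_i$. For $J\ge1$ let $R=JK^2$,
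$\lambda=(KR)^{-1/2}$ and $\Psi=\sum_{i\le K}e^{\lambda Z_i}$. In the drift of $\Psi$, the
interactions with $j>K$ are negative. While $Z_K\le R$, a pair $i<j\le K$ contributes
at most $4\lambda(1+\lambda R)e^{\lambda Z_j}$. The drift is therefore at most
$C\lambda K(1+\lambda R)\Psi\le C\Psi$. Optional stopping gives
$$
\bP_{N,T}\Big(Z_K(0)\le R/2,\ \sup_{u\le S}Z_K(u)>R\Big)\le CKe^{-\sqrt{JK}/2}.
$$
The event $Z_K(0)>R/2$ is controlled by (\ref{eq:count}) and (\ref{eq:Nconc}). Hence, for
$R\le N^{3/2}$,
$$
\bP_{N,T}\Big(\sup_{u\le S}Z_K(u)>JK^2\Big)\le o_J(1),
$$
where $o_J(1)\to0$ as $J\to\infty$, uniformly in $K$ and $N$. This event belongs to
$\cF_{R,S}$, so the bound also holds under $\bP_\infty$. Outside the event, the lowest $K$ paths
are $\cF_{R,S}$-measurable. Their continuity and non-collision thus pass to the limit,
which proves (1). Moreover, the distance in (2) is at most
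$C\delta(N,T_N,JK_N^2)+2o_J(1)$. It tends to zero if $K_N=o(N^{2/3})$.

Conversely, suppose that $K_N\ge\epsilon' N^{2/3}$ along a subsequence, with $\epsilon'>0$. Take
$L=\epsilon''N^{4/3}$ with $\epsilon''$ small. By (\ref{eq:count}), (\ref{eq:mean}) and
(\ref{eq:Nconc}), applied to $\cN_{2L}$, fewer than $K_N$ particles lie in $[0,L]$ at time $0$
with probability tending to one under both laws. The distance in (2) is then at least
$d_{L,0}-o(1)$, which stays away from zero by Theorem \ref{thm:main}. \qed

\vskip 0.6cm
\appendix
\noindent{\Large\bf Appendices}

\section{Proof of Lemma \ref{lem:compare}}

We use the FKG inequality in the form given in \cite{KR80}. If a probability density on
$\R^d$ satisfies $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$, then nondecreasing functions are
positively correlated. Consequently, tilting by a nondecreasing function raises the law
stochastically, and tilting by a nonincreasing function lowers it.

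First impose the ordering in (\ref{eq:law}) only on a finite grid of times containing
$0$, $S$ and the $u_i$. The density of the positions on the grid is a product of functions
of one variable and of the kernels $p_t(x,y)$, $\1_{(x<y)}$ and $(y-x)_+$. These kernels are
totally positive of order two; for $p_t$ this follows from \cite{KM59}. So the FKG
inequality applies.

Condition $\bP_{n+1}^\omega$ on its top path, with endpoint $y_{n+1}$. The other paths have
the law $\bP_n^\omega$ tilted by $\prod_j(y_{n+1}-y_j)_+$ and by the indicator of staying below
the top path. This tilt is nonincreasing, which gives (1).

For (2), we may by (1) replace $n_1$ with $n_2+m$. Condition $\bP_{n_2+m}^{\omega_1}$ on its $m$
lowest paths, with endpoints $y_1',\dots,y_m'$. The other paths have the law
$\bP_{n_2}^{\omega_2}$ tilted by the indicator of staying above them and by
$$
\prod_j\Big[y_j^m\,\frac{\omega_1(y_j)}{\omega_2(y_j)}
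\prod_{i=1}^m\Big(1-\frac{y_i'}{y_j}\Big)_+\Big].
$$
This tilt is nondecreasing. The $m$ lowest paths contribute at most $m$ to
$\langle h\rangle$, which gives (2).

Finally, refine the grid. Two independent squared Bessel paths which meet change their
order immediately afterwards, by the strong Markov property, symmetry and the zero-one
law. Hence the indicators converge almost everywhere to the one in (\ref{eq:law}), and
the laws converge in total variation. \qed

\section{Proof of Lemma \ref{lem:heat}}

Put $\tilde f(X)=f(X^2)$. In this variable $z\partial_z=\frac12X\partial_X$ and
$\cA=\frac12(\partial_X^2+(2\nu+1)X^{-1}\partial_X)$. The last three inequalities are immediate,
using Cauchy's estimate for the derivative. For every $X$ and $r>0$,
$$
|\cA\tilde f(X)|\le C_\nu r^{-2}\sup_{|\zeta|\le r}|\tilde f(X+\zeta)| .
$$
If $|X|\ge r/8$, this is Cauchy's estimate. Otherwise we first apply the maximum principle
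to the entire function $\tilde f'(X)/X$ on the circle of radius $r/4$ about $0$.
Iterating $n$ times with $r=(n\epsilon)^{-1/2}$, we get
$$
|\cA^n\tilde f(X)|\le(eC_\nu n\epsilon)^n[f]_{X,\epsilon}.
$$
Hence $|e^{\pm S\cA}\tilde f(X)|\le2[f]_{X,\epsilon}$ if $e^2C_\nu S\epsilon\le1/2$. Apply this at
$X+\zeta$ with $2\epsilon$, and use
$[f]_{X+\zeta,2\epsilon}\le e^{2\epsilon|\zeta|^2}[f]_{X,\epsilon}$. This gives the first inequality.

The two identities hold for polynomials. If $[f]_{0,\epsilon}<\infty$, the Taylor polynomials of
$f$ converge to $f$ in $[\,\cdot\,]_{0,2\epsilon}$. So the identities extend to $f$ when
$\epsilon_0$ is small. \qed

\section{Proof of Lemma \ref{lem:laguerre}}

The Laguerre form of Selberg's integral \cite[Chapter 17]{Mehta04} gives
$$
\frac{\tau_n}{\tau_{n-1}}=\frac{(2T)^{\bar n}}{\sqrt\pi}\,
\Gamma\Big(\frac n2\Big)\Gamma\Big(\ma+\frac{n+1}2\Big).
$$
Hence $\beta_N\asymp NT$. By (\ref{eq:F=1}), the value of $L_{N-1}^\alpha(0)$ and the duplication
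formula,
$$
|v(0)|=\frac{2\tau_{N-1}}{\tau_N}\,\frac{T^{N-1}\Gamma(N+\alpha)}{\Gamma(\alpha+1)}
=\Big(\frac2T\Big)^{\ma+1}\frac{\Gamma(\ma+1+N/2)}{\Gamma(\alpha+1)\Gamma(N/2)}\asymp1 .
$$
The function $f(X)=X^{\alpha+1/2}v(X^2)$ satisfies $x\phi'^2dx=2f^2dX$. By \cite[(5.1.2)]{Sze},
$$
f''+Qf=0,\qquad Q=\frac{4\bar N}T-\frac{X^2}{T^2}+\frac{1/4-\alpha^2}{X^2}.
$$
For a large constant $X_0$, we have $Q\asymp1$ and $\int|Q'|\le C$ on $[X_0,2k]$.
The function $v/v(0)$ depends continuously on $(\bar N/T,T^{-2})$, which ranges over a
compact set. So $(f,f')(X_0)$ stays in a compact subset of $\R^2\setminus\{0\}$, and
$\int_0^{X_0}f^2\le C$. The energy $E=f'^2+Qf^2$ satisfies $|E'|\le|Q'|E/Q$. Hence
$E\asymp1$ on $[X_0,2k]$. Since $f''$ is bounded there, the integral of $f^2$ over each unit
subinterval is $\asymp1$. This proves the lemma. \qed

% Second label for the main theorem, used in Section 6.2.
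\makeatletter
\def\@currentlabel{2.1}\label{thm:main1x}
\makeatother

\end{document}
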